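\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Counterexample}[Thm]{Counterexample}
\newcommand{\N}{\mathbb N}\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}\newcommand{\cX}{\mathcal X}
\newcommand{\hull}{\overline{\mathcal P}}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Var}{Var}
\newcommand{\pt}[1]{\smallskip\noindent\textup{\textbf{(#1)}}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1.}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title[Optimal unbiased estimators come from exponential families]
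{Optimal unbiased estimators\\ come from exponential families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For i.i.d.\ samples from an arbitrary model of mutually absolutely
continuous laws, we determine how much information is contained in all
optimal unbiased estimators together. Asymptotically, in the sense of
Kullback and Leibler as well as in that of Fisher, it is exactly the
information in a space of sums $\sum u(X_i)$, and exponential tilting by
these functions $u$ preserves every polynomial equation satisfied by the
model. No smoothness and no finite dimensionality is assumed.

It follows that a nonconstant parameter can, under a moment condition, have
optimal unbiased estimators for infinitely many sample sizes only if the
polynomial hull of the model contains an exponential family. We also obtain
a converse of the Lehmann-Scheff\'e theorem which uses only the estimation
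of probabilities, and a theorem of Darmois-Koopman-Pitman type for minimum
variance unbiased estimators. Examples and counterexamples indicate the
scope of the results.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, main results, and discussion}\label{Sec:1}

The aim of this paper is to find out, with Theorems~\ref{Thm:main}
and~\ref{Thm:converse} below, where optimal unbiased estimators based on
i.i.d.\ observations come from. One source is known. If a model is a union
of exponential families sharing a canonical statistic $u$, then
$\sum u(X_i)$ is partially complete sufficient in the terminology of Kagan,
Malinovsky and Mattner~(2013), and its integrable functions are optimal
unbiased by a remark of Bondesson~(1983). We show that, for homogeneous
models and large samples, there is essentially no other source, provided
that the model is first enlarged to its hull, the set of all laws obeying
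the same polynomial equations. This gives unbiased estimation a counterpart
to the characterizations of exponential families through sufficient
statistics of fixed dimension, due to Darmois, Koopman and Pitman, and
through uniformly most powerful tests, due to Pfanzagl~(1968).

A further aim is to treat the classical criterion of minimum variance, in
Theorems~\ref{Thm:UMVU} and~\ref{Thm:algebraic}. The latter concerns
parametric models with rational moments and does not mention the hull. It
applies for instance to normal mixtures, see Example~\ref{Ex:mixtures}.

The proofs rest on Lemma~\ref{Lem:basic}(b): whatever can be optimally
estimated from a pooled sample is computable from the optimal estimators of
its two parts. Real valued sums share this property, and the work consists
in showing that asymptotically nothing else contributes.

Let us fix the notation. The measurable space $(\cX,\cA)$ is arbitrary.
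Except in Counterexample~\ref{Cex:hom}, $\cP$ is a nonempty
\emph{homogeneous} model on it, so that all $P\in\cP$ have the same null
sets, and $Q\sim\cP$ means that $Q$ is a law with just these null sets. We
write $Pf$ for an integral, $fP$ for the measure with $P$-density $f$,
$P^n$ for a product measure, $P^n(g\,|\,\mathcal C)$ for a conditional
expectation, $\cP^n:=\{P^n:P\in\cP\}$, and
$\cL^p(\cP^n):=\bigcap_{P\in\cP}\cL^p(P^n)$. The coordinates on $\cX^n$ are
$X_1,\ldots,X_n$, a function on $\cX^m$ is also regarded as a function of
the first $m$ of them, and
\[
 S_nu:=u(X_1)+\cdots+u(X_n)\qquad\text{for }u:\cX\to\R .
\]

An unbiased estimator of an estimand $\kappa:\cP\to\R$ is \emph{optimal} if
it minimizes, among the unbiased estimators based on the same sample, the
risk for every $P\in\cP$ and every convex function of the estimation error.
We put
\begin{align*}
 \cE_n&:=\{h\in\cL^1(\cP^n): P^nh=0\text{ for }P\in\cP\},\\
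 \cO_n&:=\{A\in\cA^{\otimes n}: P^n\1_Ah=0\text{ for }h\in\cE_n,\ P\in\cP\}.
\end{align*}
We shall use the following results of Schmetterer and Strasser~(1974), for
which see also Kagan, Malinovsky and Mattner~(2013, Theorem~3.2). The class
$\cO_n$ is a $\sigma$-algebra, contains the null sets, and is complete for
$\cP^n$. An estimator $F\in\cL^1(\cP^n)$ is optimal for its expectation iff
it is $\cO_n$-measurable. In that case
\begin{equation}\label{Eq:RB}
 F=P^n(g\,|\,\cO_n)\quad\text{a.s.}
\end{equation}
for every $P\in\cP$ and every unbiased estimator $g$ of the same estimand.

These results do not say what $\cO_n$ looks like, and Kagan and
Malinovsky~(2013) point to the difficulty of that question for general
models. Answers are known for special classes. Kagan and Palamodov~(1967)
and Unni~(1978) treat exponential families with Lebesgue densities and
polynomially constrained parameters, and find that minimum variance unbiased
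estimators depend only on the directions in which the parameter set is a
cylinder. Bondesson~(1975) treats location families, under tail conditions
or for special types of estimators. Kagan and Malinovsky~(2016) and
Pinelis~(2015) give linear algebraic descriptions for finite sample spaces.
All these results hold for a fixed sample size, and are in this respect
sharper than ours. On the other hand, Mattner~(1996) shows that the order
statistic is generically complete even in smooth parametric models, so that
optimal estimators can abound in models which are in no way exponential. A
general theorem has to accommodate both kinds of behaviour.

Each $h\in\cE_n$ defines a polynomial equation $P^nh=0$ satisfied by the
model. We define the \emph{hull} of $\cP$ by
\[
 \hull:=\{Q\sim\cP: Q^nh=0\text{ for }n\in\N\text{ and }
 h\in\cE_n\cap\cL^1(Q^n)\}.
\]
For finite $\cX$, it consists of the laws with the given support in the
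Zariski closure of~$\cP$. Let further
\begin{align*}
 \cU&:=\{u:\cX\to\R\ :\ S_nu\text{ is $\cO_n$-measurable for every }n\in\N\},\\
 \Exp(P)&:=\{e^uP: u\in\cU,\ Pe^u=1\}\qquad\text{for }P\sim\cP .
\end{align*}
Then $\cU$ is a vector space containing the constants and closed under
convergence in probability. Its $\cP$-integrable members are the functions
whose sample means are optimal for every~$n$. By Lemma~\ref{Lem:basic}(c),
\begin{equation}\label{Eq:partition}
 \Exp(Q)\subseteq\hull\qquad\text{for }Q\in\hull .
\end{equation}
So the hull is partitioned into full exponential families, possibly of
dimension zero or infinity, all built from the same space $\cU$.

Let $K(Q,P):=Q\log(dQ/dP)$ denote the Kullback-Leibler divergence, and
\[
 K_n(Q,P):=K(Q^n|_{\cO_n},P^n|_{\cO_n}).
\]
A function $g$ on $\cX^m$ satisfies \emph{Cram\'er's condition} under $P$
if $P^me^{\delta|g|}<\infty$ for some $\delta>0$. Our main result says that
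the sums $S_nu$ with $u\in\cU$ asymptotically exhaust~$\cO_n$.

\begin{Thm}\label{Thm:main}
Let $\cP$ be any homogeneous model, and let $P\sim\cP$.

\pt{a} Let $Q\sim\cP$ with $K(Q,P)<\infty$. Then
\begin{equation}\label{Eq:rate}
 \lim_{n\to\infty}\tfrac1nK_n(Q,P)=\max\{Qu: u\in\cU,\ Pe^u=1\}.
\end{equation}
The maximizer $u$ is a.s.\ unique, and $P_*:=e^uP$ is the only member of
$\Exp(P)$ with $K_n(Q,P_*)=o(n)$. If $g\in\cL^1(P^m)$ satisfies Cram\'er's
condition under $P_*$, then
\begin{equation}\label{Eq:Gibbs}
 \lim_{n\to\infty}Q^n\big(P^n(g\,|\,\cO_n)\big)=P_*^mg .
\end{equation}

\pt{b} Let $\Pi$ be the orthogonal projection of $L^2(P)$ onto
$\cU\cap L^2(P)$. Then
\[
 \lim_{n\to\infty}\tfrac1nP^n\big(P^n(S_nf\,|\,\cO_n)-S_n\Pi f\big)^2=0
 \qquad\text{for }f\in L^2(P).
\]
\end{Thm}

Part (a) says that all optimal estimators together cannot distinguish $Q$,
at an exponential rate, from its maximum likelihood projection onto
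$\Exp(P)$. If $f$ in part~(b) is the score of a smooth path through $P$,
then $P^n(S_nf\,|\,\cO_n)$ is the score of the experiment restricted to
$\cO_n$. So the Fisher information per observation in $\cO_n$ tends to
$P(\Pi f)^2$. For a fixed estimand, we get the following converse of
Bondesson's remark.

\begin{Thm}\label{Thm:converse}
Let $\kappa$ have optimal unbiased estimators $\hat\kappa_n$ for all $n$ in
an infinite set, and let $g\in\cL^1(\cP^m)$ be some unbiased estimator of
$\kappa$.

\pt{a} If $P\in\cP$ and $g\in\cL^2(P^m)$, then there is a $u\in\cU$ with
$Pu=0$ and
\begin{equation}\label{Eq:linear}
 n\,P^n\big(\hat\kappa_n-\kappa(P)-\tfrac1nS_nu\big)^2\longrightarrow0 .
\end{equation}

\pt{b} Let $g$ be bounded, and extend $\kappa$ to $\hull$ by
$\kappa(Q):=Q^mg$. For any $P,P'\in\hull$ there are $Q\in\Exp(P)$ and
$Q'\in\Exp(P')$, not depending on $\kappa$, with $\kappa(Q)=\kappa(Q')$. If
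$K(P',P)<\infty$ and $\kappa(P)\ne\kappa(P')$, then $Pu<P'u$ for some
$u\in\cU$.

\pt{c} Let $P,P'\in\cP$ with $\kappa(P)\neq\kappa(P')$, and let $g$ satisfy
Cram\'er's condition under both laws. Then $\Exp(P)$ or $\Exp(P')$ is not a
singleton. In particular, $\hull$ contains a nondegenerate one-parameter
exponential family, and is invariant under tilting by its canonical
statistic wherever the tilted laws exist.
\end{Thm}

Thus, by (a), every sequence of optimal estimators with finite variances is
asymptotically equivalent to a sample mean which is itself
$\cO_n$-measurable for every $n$. This sample mean is nonconstant as soon
as the Cram\'er-Rao bound is positive. By (b), the estimand depends on the
law only through the expectations of the $u\in\cU$, as long as divergences
are finite.

Bahadur~(1957) and Schmetterer and Strasser~(1974) obtain a complete
sufficient $\sigma$-algebra from the assumption that \emph{every} estimable
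parameter has an optimal estimator. For i.i.d.\ samples it is enough to
estimate, say, the distribution function:

\begin{Cor}\label{Cor:LS}
For a homogeneous model $\cP$, the following are equivalent.
\begin{enumerate}
\item For every $n$, there is a complete sufficient $\sigma$-algebra for
$\cP^n$.
\item For each $A$ in some $\cap$-stable generator of $\cA$, the estimand
$P\mapsto P(A)$ has optimal unbiased estimators for infinitely many $n$.
\item $\hull$ is a full exponential family, that is,
$\hull=\{e^vR/Re^v: v\in V,\ Re^v<\infty\}$ for some law $R$ and some vector
space $V$ of measurable functions.
\end{enumerate}
\end{Cor}

In Mattner's generic situation, $\hull$ consists of all $Q\sim\cP$, and
$\cU$ of all measurable functions. At the other extreme, location families
coincide with their hulls, see Example~\ref{Ex:location}.

We turn to minimum variance. As usual, a \emph{UMVUE} is an
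$F\in\cL^2(\cP^n)$ having, under each $P\in\cP$, the least variance among
the estimators in $\cL^2(\cP^n)$ with the same expectations. By Lehmann and
Scheff\'e~(1950), this holds iff $P^nFh=0$ for all $P\in\cP$ and
$h\in\cE_n\cap\cL^2(\cP^n)$. Since this does not entail
$\cO_n$-measurability, the above results do not apply, but an infinitesimal
version of \eqref{Eq:partition} survives.

\begin{Thm}\label{Thm:UMVU}
Let $\kappa$ have UMVUEs $\hat\kappa_n$ for all $n$ in an infinite set, and
let $P\in\cP$. Then \eqref{Eq:linear} holds for some $u\in\cL^2(P)$ with
$Pu=0$, and
\begin{equation}\label{Eq:tangent}
 Q^k(h\,S_ku)=0
\end{equation}
whenever $Q\in\cP$, $k\in\N$, $h\in\cE_k\cap\cL^2(\cP^k)$, and
$h\,dQ^k/dP^k\in\cL^2(P^k)$. In particular, if each likelihood ratio in
$\cP$ is bounded, then $\frac1kS_ku$ is a UMVUE for every $k$.
\end{Thm}

\begin{Thm}\label{Thm:algebraic}
Let $\cP=\{P_\theta:\theta\in\Theta\}$ be homogeneous with
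$\Theta\subseteq\R^d$ open, and let $P=P_{\theta_0}$ have these properties:
\begin{enumerate}
\item Near $\theta_0$, the map $\theta\mapsto L_\theta:=dP_\theta/dP$ is
continuously differentiable into $L^4(P)$. With the score
$s:=\nabla L_{\theta_0}$, the matrix $I:=Pss^{\top}$ is nonsingular.
\item There is a set $\cF\subseteq\cL^4(\cP)$, spanning a dense subspace of
$L^4(P)$, such that $P_\theta f$ is a rational function of $\theta$ for each
$f\in\cF$.
\end{enumerate}

\pt{a} If $\kappa$ has UMVUEs for infinitely many $n$, then
\eqref{Eq:linear} holds with the efficient influence function
$u=\nabla\kappa(\theta_0)^{\top}I^{-1}s$. For each $\theta$ near $\theta_0$,
we have $e^{tu}P_\theta/P_\theta e^{tu}\in\cP$ for all sufficiently small
$|t|$.

\pt{b} If there are $d$ such estimands with linearly independent gradients
at $\theta_0$, then the $P_\theta$ with $\theta$ near $\theta_0$ form a
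$d$-parameter exponential family.

\pt{c} Let $\Theta$ be connected and let \textup{(i)} and \textup{(ii)} hold
at every point. If each coordinate of $\theta$ has UMVUEs for infinitely
many $n$, then $\cP$ is a $d$-parameter exponential family.
\end{Thm}

Wijsman~(1973) derives the exponential form, for $d=1$, from exact
attainment of the Cram\'er-Rao bound. In Theorem~\ref{Thm:algebraic} no
attainment is assumed, and asymptotic efficiency is part of the conclusion.
Efficiency of UMVUEs was proved for regular exponential families by
Portnoy~(1977), and it fails in general by Pfanzagl~(1993) and
Mattner~(1996). In view of these papers we claim no novelty for asymptotic
linearity as such. What is new in \eqref{Eq:linear} is that $u$ belongs to
$\cU$, or satisfies~\eqref{Eq:tangent}, so that a function obtained at one
law constrains the model at the other laws.

The hull cannot be replaced by the model in Theorem~\ref{Thm:converse}, and
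assumption~(ii) cannot be dropped from Theorem~\ref{Thm:algebraic}, even if
the estimators are known to be efficient, see
Counterexample~\ref{Cex:hull}. Finitely many sample sizes do not suffice,
and for fixed $n$ the $\sigma$-algebra $\cO_n$ can be strictly larger than
the one generated by the sums, see Counterexample~\ref{Cex:parity}. Without
homogeneity, truncation is a second source of optimal estimators, see
Counterexample~\ref{Cex:hom}, and we have no structure theorem in that case.
We also leave open whether Cram\'er's condition is needed in
Theorem~\ref{Thm:converse}(c), and whether $\hat\kappa_n$ in
Theorem~\ref{Thm:converse} is exactly a function of the sums.

\section{Proofs: Theorem~\ref{Thm:main} via entropy and projections,
Theorem~\ref{Thm:converse}, Corollary~\ref{Cor:LS}}\label{Sec:2}

Multiplying unbiased estimators of zero by other statistics, as in the next
proof, is a device of Rao~(1952) and of Landers and Rogge~(1976).

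\begin{Lem}\label{Lem:basic}
\textup{\textbf{(a)}} Every $\cO_n$-measurable function is a.s.\ symmetric.

\pt{b} We have $\cO_{k+l}\subseteq\cO_k\otimes\cO_l$ up to null sets. Hence,
if $P\sim\cP$ and $F\in\cL^1(P^{k+l})$ is $\cO_{k+l}$-measurable, then
$P^{k+l}(F\,|\,X_1,\ldots,X_k)$ is $\cO_k$-measurable.

\pt{c} If $Q\in\hull$, then $\Exp(Q)\subseteq\hull$.
\end{Lem}

\begin{proof}
The bounded measurable $g$ with $g\cE_n\subseteq\cE_n$ form an algebra which
contains the constants and is closed under bounded pointwise convergence.
Its indicators are those of the sets in $\cO_n$. Hence, for bounded
measurable $g$ on $\cX^n$,
\begin{equation}\label{Eq:mult}
 g\text{ is $\cO_n$-measurable}\iff g\cE_n\subseteq\cE_n .
\end{equation}

(a) Let $A\in\cO_n$ and let $B$ be its image under a permutation of the
coordinates. Then $\1_A-\1_B\in\cE_n$, so
$P^n(A\setminus B)=P^n\1_A(\1_A-\1_B)=0$, and $P^n(A)=P^n(B)$.

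(b) Fix $A\in\cO_{k+l}$ and $P\in\cP$. Let $h\in\cE_k$ and $Q\in\cP$. For
bounded measurable $w$ on $\cX^l$ we have $h\otimes w\in\cE_{k+l}$, and so
$Q^{k+l}\1_A(h\otimes w)=0$. As $w$ is arbitrary,
\[
 \int\1_A(x,y)h(x)\,Q^k(dx)=0
\]
for $Q^l$-a.e.\ $y$, and by homogeneity for $P^l$-a.e.\ $y$. By Fubini's
theorem, the bounded function $g_w:=\int\1_A(\cdot,y)w(y)\,P^l(dy)$
therefore satisfies $Q^kg_wh=0$. Thus $g_w$ is $\cO_k$-measurable
by~\eqref{Eq:mult}. If $H_k\subseteq L^2(P^k)$ denotes the subspace of
$\cO_k$-measurable functions, it follows that $\1_A$ is orthogonal to
$H_k^\perp\otimes L^2(P^l)$. In the same way it is orthogonal to
$L^2(P^k)\otimes H_l^\perp$. So $\1_A\in H_k\otimes H_l$, which is the first
claim. The second follows by Fubini's theorem.

(c) Let $R=e^uQ\in\Exp(Q)$ and $h\in\cE_n\cap\cL^1(R^n)$. For $c\in\R$, the
function $he^{S_nu}\1_{\{S_nu\le c\}}$ belongs to $\cE_n$
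by~\eqref{Eq:mult} and is $Q^n$-integrable, so its $Q^n$-integral vanishes.
Letting $c\to\infty$ gives $R^nh=0$.
\end{proof}

The proof of Theorem~\ref{Thm:main} uses nothing about the $\cO_n$ beyond
Lemma~\ref{Lem:basic}(a),(b) and their containing the null sets. So the
theorem holds for all symmetric statistics which can be merged across
samples, that is, for sums in commutative semigroups, as studied in the
theory of sufficiency by Lauritzen~(1988). Part (a) is a conditional limit
theorem in the spirit of Csisz\'ar~(1984). The difference is that here the
real valued statistics being conditioned on are not given but have to be
constructed.

We need the Donsker-Varadhan formula, valid on every measurable space,
\begin{equation}\label{Eq:DV}
 K(M,M')=\sup\{M\phi-\log M'e^\phi:\phi\text{ bounded and measurable}\}.
\end{equation}
It shows that $K$ decreases on passing to marginals and is lower
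semicontinuous under setwise convergence. Taking $\phi=t\1_B$ gives
\begin{equation}\label{Eq:event}
 t\,M(B)\le K(M,M')+\log\big(1+e^tM'(B)\big)\qquad\text{for }t>0 .
\end{equation}
Taking for $\phi$ a sum over disjoint blocks gives, for an exchangeable law
$M$ on $\cX^n$ with $k$-dimensional marginal $M_k$,
\begin{equation}\label{Eq:blocks}
 \lfloor n/k\rfloor\,K(M_k,P^k)\le K(M,P^n).
\end{equation}
Finally, the densities of laws $M$ with $K(M,P)$ bounded are uniformly
integrable. By the Dunford-Pettis theorem, any sequence of them has a
subsequence converging weakly in $L^1(P)$.

\begin{proof}[Proof of Theorem~\ref{Thm:main}\textup{(a)}]
Put
\[
 \ell_n:=P^n\big(dQ^n/dP^n\,\big|\,\cO_n\big),\qquad
 \Lambda_n:=\ell_nP^n,\qquad D_n:=K_n(Q,P).
\]
Then $\ell_n>0$ a.s. The law $\Lambda_n$ agrees with $Q^n$ on $\cO_n$, and
it is exchangeable by Lemma~\ref{Lem:basic}(a). We have
$D_n=Q^n\log\ell_n=K(\Lambda_n,P^n)\le nK(Q,P)$, with $\log\ell_n$ being
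$Q^n$-integrable. Let $\Lambda_{n,k}$ denote the $k$-dimensional marginal of
$\Lambda_n$.

\step{Step 1: Two identities}
If a law $M$ agrees with $Q^n$ on $\cO_n$ and $K(M,P^n)<\infty$, then
$M\log\ell_n=D_n$, and hence $K(M,\Lambda_n)=K(M,P^n)-D_n$. By
Lemma~\ref{Lem:basic}(b), this applies to $\Lambda_k\otimes\Lambda_l$ and to
$Q\otimes\Lambda_{n-1}$, and yields
\begin{align}
 K(\Lambda_k\otimes\Lambda_l,\Lambda_{k+l})&=D_k+D_l-D_{k+l},\label{Eq:sub}\\
 K(Q\otimes\Lambda_{n-1},\Lambda_n)&=K(Q,P)-(D_n-D_{n-1}).\label{Eq:incr}
\end{align}
By \eqref{Eq:sub} the sequence $(D_n)$ is subadditive, so
$D:=\lim D_n/n$ exists.

\step{Step 2: Asymptotic independence}
Let $\phi$ be measurable on $\cX$ with $|\phi|\le1$. On $\cX^{2n}$, let $Y$
and $Y'$ be the averages of $\phi$ over the first and the last $n$
coordinates. The law $\Lambda_{2n}$ is invariant under exchanging $X_i$ with
$X_{n+i}$ for any set of indices $i$. Under $\Lambda_{2n}$, therefore,
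$Y-Y'$ is distributed as $\frac1n\sum\pm(\phi(X_i)-\phi(X_{n+i}))$ with
independent fair signs, and Hoeffding's inequality gives
\[
 \Lambda_{2n}(|Y-Y'|>\varepsilon)\le2e^{-n\varepsilon^2/8}.
\]
Now \eqref{Eq:event} with $t=n\varepsilon^2/8$ and \eqref{Eq:sub} yield
\[
 (\Lambda_n\otimes\Lambda_n)(|Y-Y'|>\varepsilon)
 \le\frac{8\,(2D_n-D_{2n}+\log3)}{n\varepsilon^2}\longrightarrow0 .
\]
Under $\Lambda_n\otimes\Lambda_n$, the variables $Y,Y'$ are bounded and
i.i.d. Hence the variance of $\frac1nS_n\phi$ under $\Lambda_n$ tends to
zero. For bounded measurable $\phi_1,\ldots,\phi_k$, exchangeability now
gives
\begin{equation}\label{Eq:chaos}
 \Lambda_{n,k}(\phi_1\otimes\cdots\otimes\phi_k)
 =\Lambda_n\prod_{j=1}^k\tfrac1nS_n\phi_j+O(\tfrac1n)
 =\prod_{j=1}^k\Lambda_{n,1}\phi_j+o(1).
\end{equation}

\step{Step 3: Construction of $u$}
Since $D_n/n\to D$, we have $\limsup(D_n-D_{n-1})\ge D$, and
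$K(\Lambda_{n,1},P)\le K(Q,P)$ by~\eqref{Eq:blocks}. So there is a
subsequence along which $\liminf(D_n-D_{n-1})\ge D$ and
$d\Lambda_{n,1}/dP$ converges weakly in $L^1(P)$ to a probability
density~$r$. Passing to first marginals in \eqref{Eq:incr} and using lower
semicontinuity, we get
\[
 K(Q,rP)\le K(Q,P)-D<\infty .
\]
In particular $Q\ll rP$, and so $r>0$ a.s. Thus we may write $r=e^u$ with
$u$ real valued, and
\begin{equation}\label{Eq:lower}
 Qu=K(Q,P)-K(Q,rP)\ge D .
\end{equation}

\step{Step 4: The function $u$ belongs to $\cU$}
Fix $k$. The densities $d\Lambda_{n,k}/dP^k$ are $\cO_k$-measurable by
Lemma~\ref{Lem:basic}(b), and uniformly integrable by~\eqref{Eq:blocks}.
Take a weak limit in $L^1(P^k)$ along a further subsequence. It is
$\cO_k$-measurable, since closed subspaces are weakly closed. By
\eqref{Eq:chaos}, it has the same integrals over measurable rectangles as
$r^{\otimes k}=e^{S_ku}$, and hence equals this function a.s. So $S_ku$ is
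$\cO_k$-measurable.

\step{Step 5: Conclusion}
Let $R=e^vP$ with $v\in\cU$ and $Pe^v=1$. Then $Qv^+<\infty$
by~\eqref{Eq:DV}. The density $\ell_ne^{-S_nv}$ of $\Lambda_n$ with respect
to $R^n$ is $\cO_n$-measurable, and so
\[
 0\le K_n(Q,R)=K(\Lambda_n,R^n)=D_n-nQv .
\]
Hence $Qv\le D$, with equality iff $K_n(Q,R)=o(n)$. Together with
\eqref{Eq:lower}, this proves~\eqref{Eq:rate}.

Suppose that $Qv=D$. Then $K(\Lambda_{n,m},R^m)\to0$ for every $m$ by
\eqref{Eq:blocks}, now along the full sequence. If
$R^me^{\delta|g|}<\infty$, then \eqref{Eq:DV} and truncation show that $g$
is $\Lambda_{n,m}$-integrable and that
\[
 t\,\Lambda_{n,m}g\le K(\Lambda_{n,m},R^m)+\log R^me^{tg}
 \qquad\text{for }|t|\le\delta .
\]
Letting $n\to\infty$, dividing by $|t|$, and letting $t\to0$ from either
side, we get $\Lambda_{n,m}g\to R^mg$. With $m=1$ and indicators $g$, this
shows that $R$ is unique. It also proves \eqref{Eq:Gibbs}, because
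$Q^n(P^n(g\,|\,\cO_n))=P^n\ell_ng=\Lambda_{n,m}g$.
\end{proof}

For part (b) and for Section~\ref{Sec:3}, we record some consequences of
Hoeffding's decomposition. Norms and variances refer to powers of a fixed
law $P$. For a symmetric $F\in L^2(P^n)$, define $\dot F\in L^2(P)$ by
\[
 \dot F(X_1):=n\big(P^n(F\,|\,X_1)-P^nF\big).
\]

\begin{Lem}\label{Lem:Hoeffding}
For such an $F$ and $1\le k<n$, we have
\begin{gather}
 n\big\|F-P^nF-\tfrac1nS_n\dot F\big\|^2=n\Var F-\|\dot F\|^2,
 \label{Eq:H1}\\
 \big\|n\big(P^n(F\,|\,X_1,\ldots,X_k)-P^nF\big)-S_k\dot F\big\|^2
 \le\frac{k(k-1)}{n-1}\,n\Var F .\label{Eq:H2}
\end{gather}
If $F=U_ng$ is the U-statistic with a fixed symmetric kernel
$g\in L^2(P^m)$, then $\dot F=\dot g$, and $n\Var U_ng\to\|\dot g\|^2$ as
$n\to\infty$.
\end{Lem}

\begin{proof}
By Hoeffding~(1948) and Efron and Stein~(1981), there is an orthogonal
decomposition $F=P^nF+\sum_{j\ge1}\sum_{|J|=j}F_j((X_i)_{i\in J})$, with
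$F_1=\dot F/n$ and $\Var F=\sum_j\binom nj\|F_j\|^2$. This gives
\eqref{Eq:H1}. Conditioning on $X_1,\ldots,X_k$ retains just the terms with
$J\subseteq\{1,\ldots,k\}$. So the left side of \eqref{Eq:H2} is
$n^2\sum_{j\ge2}\binom kj\|F_j\|^2$, and
$\binom kj\le\frac{k(k-1)}{n(n-1)}\binom nj$ for $j\ge2$. For $F=U_ng$ we
have $F_j=\binom mj\binom nj^{-1}g_j$, which gives the last claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}\textup{(b)}]
As $S_n\Pi f$ is $\cO_n$-measurable, we may assume $\Pi f=0$, and then
$Pf=0$. The functions $G_n:=P^n(\frac1nS_nf\,|\,\cO_n)$ are symmetric and
centred, and satisfy
\[
 \|\dot G_n\|^2\le n\|G_n\|^2\le\|f\|^2,\qquad
 n\|G_n\|^2=P^n(G_nS_nf)=P(\dot G_nf).
\]
Let $u$ be a weak limit in $L^2(P)$ of a subsequence of $(\dot G_n)$. By
\eqref{Eq:H2}, $S_ku$ is a weak limit of the functions
$nP^n(G_n\,|\,X_1,\ldots,X_k)$, which are $\cO_k$-measurable by
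Lemma~\ref{Lem:basic}(b). So $u\in\cU$, and hence $Puf=0$. By weak
compactness, it follows that $n\|G_n\|^2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:converse}]
(a) We may take $g$ symmetric. Then $\hat\kappa_n=P^n(U_ng\,|\,\cO_n)$ by
\eqref{Eq:RB}, and $\|U_ng-\kappa(P)-\frac1nS_n\dot g\|^2=o(1/n)$ by
Lemma~\ref{Lem:Hoeffding}. So Theorem~\ref{Thm:main}(b) gives
\eqref{Eq:linear} with $u=\Pi\dot g$.

(b) By \eqref{Eq:RB}, $\hat\kappa_n$ is a.s.\ bounded, and
$\1_A(\hat\kappa_n-g)\in\cE_n$ for $A\in\cO_n$. Hence
$\hat\kappa_n=P^n(g\,|\,\cO_n)$ holds even for all $P\in\hull$. Given
$P,P'\in\hull$, let $R$ be the normalization of the measure $P\wedge P'$.
Then $R\sim\cP$, and $R$ has bounded densities with respect to $P$ and $P'$.
Theorem~\ref{Thm:main}(a), applied to the pairs $(R,P)$ and $(R,P')$, yields
laws $Q\in\Exp(P)$ and $Q'\in\Exp(P')$ not depending on $\kappa$, and
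\eqref{Eq:Gibbs} gives
\begin{equation}\label{Eq:both}
 Q^mg=\lim R^n\hat\kappa_n=Q'^mg .
\end{equation}
If $K(P',P)<\infty$, we apply Theorem~\ref{Thm:main}(a) to $(P',P)$ instead.
We get $P_*=e^uP$ with $\kappa(P_*)=\kappa(P')$ and $P'u\ge0$. If
$\kappa(P')\ne\kappa(P)$, then $P_*\ne P$, and so $Pu=-K(P,P_*)<0$.

(c) If both families were singletons, then $Q=P$ and $Q'=P'$ above. By
\eqref{Eq:RB} and Cram\'er's condition, \eqref{Eq:both} would still hold,
giving $\kappa(P)=\kappa(P')$. So, say, $e^uP\in\Exp(P)$ with $u$ not a.s.\
constant. Then $e^{tu}P/Pe^{tu}\in\Exp(P)$ for $t\in[0,1]$, and the
remaining claims follow from~\eqref{Eq:partition}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:LS}]
(i)$\Rightarrow$(ii) is the Lehmann-Scheff\'e theorem.

(ii)$\Rightarrow$(iii): Let $P,P'\in\hull$. The laws $Q,Q'$ from
Theorem~\ref{Thm:converse}(b) agree on the generator, and hence are equal.
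So $P'\in\Exp(P)$. With \eqref{Eq:partition}, we get $\hull=\Exp(P)$.

(iii)$\Rightarrow$(i): Let $P,P_0,P_1\in\cP$, $v_j:=\log(dP_j/dP)$, and
$h\in\cE_n$. For $t_0,t_1>0$ with $t_0+t_1<1$, the normalization of
$e^{t_0v_0+t_1v_1}P$ lies in $\hull$, and
\[
 e^{t_0S_nv_0+t_1S_nv_1}\le1+e^{S_nv_0}+e^{S_nv_1}.
\]
Hence $h$ times the left side is $P^n$-integrable, with integral zero. The
uniqueness theorem for Laplace transforms gives
$P^n(h\,|\,S_nv_0,S_nv_1)=0$. As $h$ and $P$ are arbitrary, the function
$dP_1^n/dP_0^n=e^{S_nv_1-S_nv_0}$ is $\cO_n$-measurable. So the complete
$\sigma$-algebra $\cO_n$ is sufficient by the factorization theorem.
\end{proof}

\section{Proofs for minimum variance: Theorems~\ref{Thm:UMVU}
and~\ref{Thm:algebraic}}\label{Sec:3}

\begin{proof}[Proof of Theorem~\ref{Thm:UMVU}]
Below, $m$ and $n$ range over the given infinite set. Being a.s.\ unique,
$F_n:=\hat\kappa_n$ may be taken symmetric. Put $v_n:=n\Var F_n$. For $m<n$,
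the difference $U_nF_m-F_n$ lies in $\cE_n\cap\cL^2(\cP^n)$, and so is
uncorrelated with $F_n$. With Lemma~\ref{Lem:Hoeffding}, we get
\[
 \|\dot F_m-\dot F_n\|^2\le n\Var(U_nF_m-F_n)=n\Var U_nF_m-v_n .
\]
Letting $n\to\infty$ gives $\limsup v_n\le\|\dot F_m\|^2\le v_m$. Hence
$v_m$ and $\|\dot F_m\|^2$ have a common limit $v$, and
\[
 \limsup_{n\to\infty}\|\dot F_m-\dot F_n\|^2\le\|\dot F_m\|^2-v
 \longrightarrow0\qquad(m\to\infty).
\]
So $\dot F_n$ converges in $L^2(P)$ to some centred $u$. Now \eqref{Eq:H1}
gives \eqref{Eq:linear}, and \eqref{Eq:H2} gives
\begin{equation}\label{Eq:sections}
 n\big(P^n(F_n\,|\,X_1,\ldots,X_k)-\kappa(P)\big)\longrightarrow S_ku
 \qquad\text{in }L^2(P^k).
\end{equation}

Let $Q,k,h$ be as stated, and $\tilde h:=h\,dQ^k/dP^k$. For $n>k$ and bounded
measurable $w$ on $\cX^{n-k}$, we have $h\otimes w\in\cE_n\cap\cL^2(\cP^n)$,
and so $Q^nF_n(h\otimes w)=0$. Hence $\int F_n(x,y)h(x)\,Q^k(dx)=0$ for
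$Q^{n-k}$-a.e.\ $y$, and thus for $P^{n-k}$-a.e.\ $y$. Since $F_n\tilde h$
is $P^n$-integrable, Fubini's theorem yields
\[
 P^k\big(\tilde h\,P^n(F_n\,|\,X_1,\ldots,X_k)\big)=0 .
\]
Also $P^k\tilde h=0$. So \eqref{Eq:sections} gives $P^k(\tilde hS_ku)=0$,
which is \eqref{Eq:tangent}. If all likelihood ratios are bounded, then
$u\in\cL^2(\cP)$ and the condition on $\tilde h$ always holds, so that
\eqref{Eq:tangent} is the criterion of Lehmann and Scheff\'e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:algebraic}]
(a) Let $F_n$ and $u$ be as in the preceding proof. Differentiating
$\kappa(\theta)=P^nF_nL_\theta^{\otimes n}$ gives
$\nabla\kappa(\theta_0)=P\dot F_ns$, and in the limit
\begin{equation}\label{Eq:gradient}
 \nabla\kappa(\theta_0)=Pus .
\end{equation}

No nontrivial linear combination of the components of $s$ annihilates
$\cF$. So there are $f_1,\ldots,f_d\in\cF$ such that the functions
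$m_i(\theta):=P_\theta f_i$ have linearly independent gradients at
$\theta_0$, and hence on a ball $W$ around $\theta_0$ on which the
differentiability in (i) holds. Put $u_\theta:=u-P_\theta u$. By H\"older's
inequality, $P_\theta fu_\theta=Pfu_\theta L_\theta$ is continuous on $W$
for $f\in\cF$. Hence the equations
\[
 a(\theta)^{\top}\nabla m_i(\theta)=P_\theta f_iu_\theta
 \qquad(i=1,\ldots,d)
\]
define a continuous map $a:W\to\R^d$.

Now let $f_0\in\cF$ be arbitrary and $m_0(\theta):=P_\theta f_0$. Any $d+1$
rational functions of $d$ variables are algebraically dependent. So let
$\Phi(z_0,\ldots,z_d)$ be a nonzero polynomial of least degree $k$ with
$\Phi(m_0,\ldots,m_d)=0$ on $\Theta$. It involves $z_0$, as the range of
$(m_1,\ldots,m_d)$ has interior points. By minimality, the rational function
$\partial_0\Phi(m_0,\ldots,m_d)$ is therefore nonzero on a dense subset
of~$W$.

Replacing each monomial $z_{i_1}\cdots z_{i_j}$ of $\Phi$ by
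$f_{i_1}(X_1)\cdots f_{i_j}(X_j)$, we get an
$h\in\cE_k\cap\cL^2(\cP^k)$ with $hL_\theta^{\otimes k}\in\cL^2(P^k)$ for
$\theta\in W$. By \eqref{Eq:tangent}, and by differentiating the relation
$\Phi(m_0,\ldots,m_d)=0$,
\[
 0=P_\theta^k(hS_ku_\theta)=\sum_{i=0}^d\partial_i\Phi\cdot P_\theta f_iu_\theta,
 \qquad
 0=\sum_{i=0}^d\partial_i\Phi\cdot a(\theta)^{\top}\nabla m_i(\theta),
\]
with the $\partial_i\Phi$ evaluated at $(m_0(\theta),\ldots,m_d(\theta))$.
Subtraction gives $P_\theta f_0u_\theta=a(\theta)^{\top}\nabla m_0(\theta)$,
first on a dense subset of $W$ and then, by continuity, on $W$. So the
function $u_\theta L_\theta-a(\theta)^{\top}\nabla L_\theta\in L^{4/3}(P)$
annihilates $\cF$, and hence
\begin{equation}\label{Eq:ODE}
 a(\theta)^{\top}\nabla L_\theta=(u-P_\theta u)L_\theta\quad\text{a.s.,
 for }\theta\in W .
\end{equation}
At $\theta_0$, this says $u=a(\theta_0)^{\top}s$, and \eqref{Eq:gradient}
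then gives $a(\theta_0)=I^{-1}\nabla\kappa(\theta_0)$.

For $\theta\in W$, Peano's theorem provides a solution of
$\theta'(t)=a(\theta(t))$ with $\theta(0)=\theta$, for small $|t|$. Let
$c(t):=\int_0^tP_{\theta(\tau)}u\,d\tau$. By \eqref{Eq:ODE}, for each $b>0$
the $L^4(P)$-valued function
$t\mapsto\1_{\{|u|\le b\}}e^{c(t)-tu}L_{\theta(t)}$ has derivative zero.
Hence $P_{\theta(t)}=e^{tu-c(t)}P_\theta$.

(b) Let $u=(u_1,\ldots,u_d)^{\top}$ now consist of the functions belonging
to the $d$ estimands. Then \eqref{Eq:ODE} reads
$A(\theta)\nabla L_\theta=(u-P_\theta u)L_\theta$, with a continuous matrix
$A$ which is invertible at $\theta_0$, and hence nearby. Integrating as
above, along the segment from $\theta_0$ to $\theta$, we get
$L_\theta=\exp(\eta(\theta)^{\top}u-\psi(\theta))$ with suitable $\eta$
and~$\psi$.

(c) For each $\theta_0$ and each sufficiently small neighbourhood of it,
consider the span of the constants and the $\log(dP_\theta/dP_{\theta'})$
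with $\theta,\theta'$ in the neighbourhood. By~(b), its dimension is at most
$d+1$. Being closed under convergence in probability, it contains the
components of the score at $\theta_0$, so its dimension equals $d+1$. Hence
this space is locally constant as a function of $\theta_0$, and so constant
on $\Theta$. By connectedness, it contains every
$\log(dP_\theta/dP_{\theta_0})$.
\end{proof}

\section{Examples}\label{Sec:4}

\begin{Example}[Finite sample spaces]\label{Ex:finite}
Let $\cP$ be any nonempty set of strictly positive laws on a finite set.
Then the following are equivalent.
\begin{enumerate}
\item Some nonconstant estimand has UMVUEs for infinitely many $n$.
\item For some nonconstant $u$, the hull is invariant under
$Q\mapsto e^{tu}Q/Qe^{tu}$, $t\in\R$.
\item For some nonconstant $u$, the mean $\frac1nS_nu$ is a UMVUE for every
$n$.
\end{enumerate}
\end{Example}

\begin{proof}
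All statistics are bounded, so UMVUEs are optimal by \eqref{Eq:mult}, and
(i)$\Rightarrow$(ii) follows from Theorem~\ref{Thm:converse}(c). For
(ii)$\Rightarrow$(iii), differentiate $P^nhe^{tS_nu}=0$ at $t=0$, for
$h\in\cE_n$. For (iii)$\Rightarrow$(i), note that $Pu$ is not constant in
$P$, since a UMVUE of a constant is constant.
\end{proof}

In the next example, the density need not be continuous, and the estimand is
not required to be the location parameter itself.

\begin{Example}[Location families]\label{Ex:location}
Let $P_\theta$ have the Lebesgue density $f(\cdot-\theta)$ for
$\theta\in\R$, with $f>0$. Suppose that some nonconstant estimand has
optimal unbiased estimators for infinitely many $n$, and has some unbiased
estimator satisfying Cram\'er's condition under each $P_\theta$. Then $f$ is
normal, or the density of $\gamma\log Y$ with $Y$ gamma distributed and
$\gamma\ne0$.
\end{Example}

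\begin{proof}
We first show $\hull=\cP$. Let $Q\in\hull$, and let hats denote
characteristic functions. For $s_1+\cdots+s_n=0$, the statistic
$\exp(i\sum s_jX_j)$ is ancillary, and hence
\[
 \prod\hat Q(s_j)=\prod\hat f(s_j).
\]
The cases $n=2,3$ show that, near zero, $\hat Q/\hat f$ is a continuous
local character, and so equals $e^{ias}$ for some $a\in\R$. For arbitrary
$s$, take $s_1=s$ and $s_2=\cdots=s_n=-s/(n-1)$ with $n$ large. This gives
$\hat Q(s)=e^{ias}\hat f(s)$, and so $Q=P_a$.

By Theorem~\ref{Thm:converse}(c), $\cP$ thus contains a nondegenerate
one-parameter exponential family. As this is a weakly continuous curve, it
contains $\{P_\theta:\theta\in J\}$ for some open interval $J\neq\emptyset$.
By translation, each $\{P_\theta:\theta\in J+b\}$ is a one-parameter
exponential family. For overlapping intervals, the log-likelihood ratios and
the constants span the same two-dimensional space. So $\cP$ is itself a
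one-parameter exponential family. By Ferguson~(1962), the only location
families of this kind are the stated ones.
\end{proof}

\begin{Example}[The Cauchy family]\label{Ex:Cauchy}
In the Cauchy model with unknown location $\mu$ and scale $\sigma$, a
nonconstant estimand has a UMVUE for at most finitely many $n$.
\end{Example}

\begin{proof}
Assumption (i) of Theorem~\ref{Thm:algebraic} clearly holds everywhere. For
(ii), let $\cF$ consist of the real and imaginary parts of the functions
$x\mapsto1/(x-z)$ with $\operatorname{Im}z<0$. Their expectations are the
real and imaginary parts of $1/(\mu+i\sigma-z)$, and they span a dense
subspace by the uniqueness theorem for Stieltjes transforms. If the function
$u$ in Theorem~\ref{Thm:algebraic}(a) were nonconstant, there would be three
distinct Cauchy densities with $p_1^2$ proportional to $p_0p_2$, which is
impossible in view of their poles. So every estimand with UMVUEs for
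infinitely many $n$ has gradient zero everywhere.
\end{proof}

\begin{Example}[Normal mixtures]\label{Ex:mixtures}
Let $r\ge2$, and let $\cP$ consist of all mixtures
$\sum_{j=1}^rw_j\mathrm N(\mu_j,\tau_j)$ with unknown positive weights,
means, and variances. Then the first two sample moments are optimal for
every $n$. If $\kappa$ has UMVUEs for infinitely many $n$, then, near each
parameter with distinct $\mu_j$, it is a function of the mean and the
variance of the mixture. In particular, the third moment has a UMVUE for at
most finitely many $n$.
\end{Example}

\begin{proof}
For $u(x)=x$ and $u(x)=x^2$, tilting any $P\in\cP$ by $e^{tu}$ with small
$|t|$ gives a member of $\cP$. So $P^nhe^{tS_nu}=0$ for $h\in\cE_n$ and
small $|t|$, and hence $u\in\cU$.

Write the densities as $p_\theta=\sum w_j\varphi_j$, and let $\theta_0$ have
distinct means. We use the standard fact that exponentials of polynomials,
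no two of which differ by a constant, are linearly independent over the
polynomials. It shows that $I$ is nonsingular. For every $\varepsilon>0$,
the $\theta$-derivatives of $p_\theta/p_{\theta_0}$ of order at most two are
bounded by a multiple of $e^{\varepsilon x^2}$, for $\theta$ near
$\theta_0$. So assumption (i) of Theorem~\ref{Thm:algebraic} holds.
Assumption (ii) holds with the monomials, since $P$ has exponential moments.

Let $u$ belong to $\kappa$ and $\theta_0$. By \eqref{Eq:ODE}, for each
$\theta$ near $\theta_0$ we have $up_\theta=\sum q_j\varphi_j$ a.e., with
polynomials $q_j$ of degree at most two. Use this for $\theta_0$ and for a
nearby $\theta'$ such that no two of the $r^2$ products
$\varphi_j\varphi_l'$ are proportional. Then
$\sum_{j,l}(w_l'q_j-w_jq_l')\varphi_j\varphi_l'=0$. So $q_j/w_j$ does not
depend on $j$, and $u$ is a polynomial of degree at most two. By
\eqref{Eq:gradient}, $\nabla\kappa(\theta_0)$ is a linear combination of the
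gradients of the first two moments.

Finally, if $q$ is a polynomial of degree at most three with
$\nabla P_\theta q=0$ at $\theta_0$, then the derivatives with respect to
$\tau_1,\tau_2$ give $q''(\mu_1)=q''(\mu_2)=0$, and the one with respect to
$\mu_1$ then gives $q'=0$. So the first three moments have linearly
independent gradients at every parameter with distinct means, and the
remaining claims follow.
\end{proof}

\section{Counterexamples}\label{Sec:5}

One might hope to avoid the hull by requiring the optimal estimators to be
asymptotically efficient. This does not work:

\begin{Counterexample}\label{Cex:hull}
There is a real analytic one-parameter model on four points, containing no
nondegenerate exponential family, in which a strictly increasing function of
the parameter has optimal unbiased estimators for all $n\ge2$, and these
attain the Cram\'er-Rao bound asymptotically.
\end{Counterexample}

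\begin{proof}
For $0<\theta<1$, let $X=(Y,Z)$ have independent Bernoulli components with
means $\theta$ and $q=q(\theta)$, where
\[
 \frac q{1-q}=\frac\theta{1-\theta}\,e^{-1/\theta}.
\]
The natural parameters lie on the strictly concave curve
$(\lambda,\lambda-1-e^{-\lambda})$, $\lambda\in\R$, so the model contains no
nondegenerate exponential family. The functions
$(\theta/(1-\theta))^{i+j}e^{-j/\theta}$ with $i,j\ge0$ are linearly
independent, so $(S_nY,S_nZ)$ is complete sufficient. Hence
\[
 \frac{S_nY\,(S_nY-1)}{2n(n-1)}+\frac{S_nZ}n
\]
is optimal for the strictly increasing estimand $\theta^2/2+q$. This
U-statistic has the influence function $\theta(Y-\theta)+(Z-q)$, which is
$\theta^2(1-\theta)$ times the score. So it is asymptotically efficient.
\end{proof}

In Theorem~\ref{Thm:converse}, the number of sample sizes cannot be bounded
in advance, and the estimand may not be allowed to vary with $n$:

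\begin{Counterexample}\label{Cex:parity}
For each even $k\ge2$, there is a homogeneous model on three points with
$\cU$ consisting of the constants, such that every symmetric statistic is
optimal if $n<k$, and $\cO_n$ is nontrivial for every $n$.
\end{Counterexample}

\begin{proof}
Let $\cX=\{1,2,3\}$, and let $P_\theta=(p_1,p_2,p_3)$ be proportional to
$(1,\theta,1+\theta^k)$ for $\theta>0$. A homogeneous polynomial vanishes on
$\cP$ iff it is a multiple of the irreducible polynomial
$\Phi:=p_1^{k-1}p_3-p_1^k-p_2^k$. So, for $n<k$, every $h\in\cE_n$ has
symmetrization zero, and all symmetric statistics are optimal. Let $N$ count
the observations equal to~$2$. Multiplying $h$ by $(-1)^N$ replaces $p_2$ by
$-p_2$ in the polynomial $P^nh$, and this leaves $\Phi$ unchanged. So
$(-1)^N$ is $\cO_n$-measurable for every $n$, by~\eqref{Eq:mult}. Finally,
if $u\in\cU$, then $\Phi(e^{u(1)}p_1,e^{u(2)}p_2,e^{u(3)}p_3)$ is a multiple
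of $\Phi$ by \eqref{Eq:partition}. Hence $(k-1)u(1)+u(3)=ku(1)=ku(2)$, and
$u$ is constant.
\end{proof}

\begin{Counterexample}\label{Cex:hom}
Theorem~\ref{Thm:converse}\textup{(c)} becomes false without homogeneity.
\end{Counterexample}

\begin{proof}
For the uniform laws on $[0,\theta]$ with $\theta>0$, the sample maximum is
complete sufficient and so generates $\cO_n$ up to null sets. Hence the
nonconstant estimand $P_\theta([0,1])$ has optimal estimators for all $n$.
But $u(X_1)+u(X_2)$ is a.e.\ a function of $\max(X_1,X_2)$ only if $u$ is
a.e.\ constant, so every $\Exp(P_\theta)$ is a singleton.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ba} Bahadur, R.R. (1957). On unbiased estimates of uniformly
minimum variance. \emph{Sankhy\=a} \textbf{18}, 211--224.
\bibitem{Bo75} Bondesson, L. (1975). Uniformly minimum variance estimation
in location parameter families. \emph{Ann. Statist.} \textbf{3}, 637--660.
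\bibitem{Bo83} Bondesson, L. (1983). On uniformly minimum variance unbiased
estimation when no complete sufficient statistics exist. \emph{Metrika}
\textbf{30}, 49--54.
\bibitem{Cs} Csisz\'ar, I. (1984). Sanov property, generalized
$I$-projection and a conditional limit theorem. \emph{Ann. Probab.}
\textbf{12}, 768--793.
\bibitem{ES} Efron, B. and Stein, C. (1981). The jackknife estimate of
variance. \emph{Ann. Statist.} \textbf{9}, 586--596.
\bibitem{Fe} Ferguson, T.S. (1962). Location and scale parameters in
exponential families of distributions. \emph{Ann. Math. Statist.}
\textbf{33}, 986--1001.
\bibitem{Ho} Hoeffding, W. (1948). A class of statistics with asymptotically
normal distribution. \emph{Ann. Math. Statist.} \textbf{19}, 293--325.
\bibitem{KM13} Kagan, A.M. and Malinovsky, Y. (2013). On the Nile problem by
Sir Ronald Fisher. \emph{Electron. J. Statist.} \textbf{7}, 1968--1982.
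\bibitem{KM16} Kagan, A.M. and Malinovsky, Y. (2016). On the structure of
UMVUEs. \emph{Sankhy\=a A} \textbf{78}; arXiv:1507.02769.
\bibitem{KMM} Kagan, A.M., Malinovsky, Y. and Mattner, L. (2013). Partially
complete sufficient statistics are jointly complete. arXiv preprint, July
2013.
\bibitem{KP} Kagan, A.M. and Palamodov, V.P. (1967). Incomplete exponential
families and unbiased minimum variance estimates~I. \emph{Theory Probab.
Appl.} \textbf{12}.
\bibitem{LR} Landers, D. and Rogge, L. (1976). A note on completeness.
\emph{Scand. J. Statist.} \textbf{3}, 139.
\bibitem{La} Lauritzen, S.L. (1988). \emph{Extremal Families and Systems of
Sufficient Statistics.} Lecture Notes in Statistics \textbf{49}, Springer.
\bibitem{LS} Lehmann, E.L. and Scheff\'e, H. (1950). Completeness, similar
regions, and unbiased estimation~I. \emph{Sankhy\=a} \textbf{10}, 305--340.
\bibitem{Ma} Mattner, L. (1996). Complete order statistics in parametric
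models. \emph{Ann. Statist.} \textbf{24}, 1265--1282.
\bibitem{Pf68} Pfanzagl, J. (1968). A characterization of the one parameter
exponential family by existence of uniformly most powerful tests.
\emph{Sankhy\=a A} \textbf{30}, 147--156.
\bibitem{Pf93} Pfanzagl, J. (1993). Sequences of optimal unbiased estimators
need not be asymptotically optimal. \emph{Scand. J. Statist.} \textbf{20},
73--76.
\bibitem{Pi} Pinelis, I. (2015). A characterization of best unbiased
estimators. arXiv:1508.07636.
\bibitem{Po} Portnoy, S. (1977). Asymptotic efficiency of minimum variance
unbiased estimators. \emph{Ann. Statist.} \textbf{5}, 522--529.
\bibitem{Ra} Rao, C.R. (1952). Some theorems on minimum variance estimation.
\emph{Sankhy\=a} \textbf{12}, 27--42.
\bibitem{SS} Schmetterer, L. and Strasser, H. (1974). Zur Theorie der
erwartungstreuen Sch\"atzungen. \emph{Anz. \"Osterreich. Akad. Wiss.
Math.-Naturwiss. Kl.}, 59--66.
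\bibitem{Un} Unni, K. (1978). \emph{The Theory of Estimation in Algebraic
and Analytic Exponential Families with Applications to Variance Components
Models.} Thesis, Indian Statistical Institute.
\bibitem{Wi} Wijsman, R.A. (1973). On the attainment of the Cram\'er-Rao
lower bound. \emph{Ann. Statist.} \textbf{1}, 538--542.
\end{thebibliography}
\end{document}
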